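# A short proof of the Iriye–Kishimoto theorem on Golod surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto proved that three conditions on a triangulated closed surface are equivalent: it is Golod, it is neighborly, and the fat wedge filtration of its real moment-angle complex is trivial. We prove this directly from the definitions, for all coefficient rings and without assuming orientability. The proof uses no structure theory of polyhedral products.

## 1. Introduction

Let $K$ be a finite simplicial complex with vertex set $V$, and let $K_I$ be its full subcomplex on $I\subseteq V$. Call $K$ *neighborly* (1-neighborly in [IK1]) if any two vertices span an edge. The other terms are defined in §2 and §3.

**Theorem 1** (Iriye–Kishimoto [IK1, Theorem 1.3]). *For a triangulation $K$ of a closed connected surface, the following are equivalent.*

1. *$K$ is Golod over every commutative ring.*
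2. *$K$ is neighborly.*
3. *The fat wedge filtration of $\mathbb R\mathcal Z_K$ is trivial.*

### Previous proofs

The proof in [IK1] obtains (1)⇒(2) from Hochster's product formula. The other two implications rest on main theorems of the long paper [IK2].

- (2)⇒(3) is a case of [IK2, Theorem 1.6]. That theorem is proved inductively, by lifting an attaching map to a homotopy fibre and estimating the connectivity of the fibre.
- (3)⇒(1) uses the decomposition theorem for polyhedral products [IK2, Theorem 1.2] to show that the moment-angle complex $\mathcal Z_K$ is a suspension. It then uses an isomorphism between $H^*(\mathcal Z_K)$ and Koszul homology that respects all Massey products.

Katthän [K1, §4] gave a short algebraic proof of (1)⇒(2), valid in every dimension. His degree bound for Massey products also yields (2)⇒(1) over fields. Over a field $\mathbb F$, Golodness of an $\mathbb F$-orientable manifold triangulation is now known to be equivalent to tightness [IK4, IK5]. These results do not give condition (3) for surfaces. The extension of Theorem 1 to all 2-complexes [IK3] again quotes both theorems of [IK2], and I know of no earlier proof of the full statement that avoids them.

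### What is new

The contribution is the proof. It removes both theorems of [IK2], the space $\mathcal Z_K$, the comparison of algebraic and topological Massey products, and Hochster's formula. Conditions (1) and (3) are each compared directly with (2).

| Implication | Argument |
|---|---|
| (2)⇒(3) | an inclusion–exclusion formula on cubical chains |
| (3)⇒(2) | a null-homotopy forces $\pi_1(\mathbb R\mathcal Z_K)$ to be finite |
| (2)⇒(1) | a degree count |
| (1)⇒(2) | a shortest strip of triangles gives a nonzero product |

The proof also shows that the top attaching map alone decides condition (3).

Several ingredients have precedents. The inclusion–exclusion formula is a chain-level form of the suspension splitting in [BBCG] and [IK2, §3]. The simple connectivity in Step 1 below is noted in [IK4, §6], and maps to $K(G,2)$ are used for another case in [IK3, §4]. Lemma 2(a) is standard [BP, §3.2], and the degree count is in the spirit of [K1, §4]. None of these results is assumed here.

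### What is assumed

From topology we use textbook material [H]: mapping cones, covering spaces, cellular approximation, and the natural bijection $[X,K(G,2)]\cong H^2(X;G)$ for CW complexes $X$.

From algebra we use two standard facts. The Koszul complex of a polynomial ring resolves the ground ring. A quasi-isomorphism of differential graded algebras identifies their Massey products ([M, Theorem 1.5]; see also [K1, Proposition 2.2]).

A *strip* is a sequence of triangles in which consecutive triangles meet in an edge. About surfaces we use only the following.

> **(S)** Every face lies in a triangle, every edge lies in exactly two triangles, and any two triangles are joined by a strip. Consequently, the sum of all triangles is the unique nonzero 2-cycle mod 2.

## 2. The equivalence of (2) and (3)

Consider the following subcomplexes of the cube $[0,1]^V$:

$$
\begin{aligned}
R&=\{y:\ \{i: 0<y_i<1\}\in K\}, &\qquad W&=\{y\in R:\ \text{some } y_i=0\},\\
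C&=\{y:\ \{i: y_i<1\}\in K\}, & L&=C\cap W .
\end{aligned}
$$

Here $R=\mathbb R\mathcal Z_K$, with basepoint $0$, and $W$ is the last proper stage of its fat wedge filtration. The complex $R$ is connected, since it contains every edge of the cube. The link of each vertex of $R$ is $K$.

We have $R=W\cup C$, and $C$ is the cone on $L$ with apex $\mathbf 1=(1,\dots,1)$. In barycentric coordinates, $y\mapsto \mathbf 1-y/\max_i y_i$ is a homeomorphism $|K|\to L$. Up to a homeomorphism of its source, the attaching map defined in [IK2, §3] is the inclusion

$$\varphi_K\colon L\hookrightarrow W .$$

By definition, the fat wedge filtration is *trivial* if $\varphi_{K_I}$ is null-homotopic for every nonempty $I\subseteq V$.

### Proof of (2)⇒(3)

Full subcomplexes of a neighborly complex are neighborly. So it suffices to show that $\varphi_K$ is null-homotopic for every neighborly complex $K$ of dimension at most 2.

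*Step 1: $W$ is simply connected.* By neighborliness, $R$ contains the 2-skeleton of the cube. Hence $W$ has the same 2-skeleton as $\{y\in[0,1]^V:\text{some }y_i=0\}$, which is star-shaped about $0$.

*Step 2: $H^2(R;G)\to H^2(W;G)$ is onto for every abelian group $G$.* Let $p_i\colon R\to W\subseteq R$ set the $i$-th coordinate to $0$. These maps are cellular and commute. On the cellular chains of $R$, consider the chain map

$$\rho=1-\prod_{i\in V}(1-p_i).$$

Expanding the product shows that $\rho$ takes values in the chains of $W$. Each cell of $W$ is fixed by some $p_i$, so the product kills it and $\rho$ fixes it. Thus $\rho$ is a chain retraction onto the chains of $W$, which proves the claim.

*Step 3: the null-homotopy.* Attach cells of dimension at least 4 to $W$ to kill $\pi_n$ for all $n\ge3$. By Step 1, the resulting space $E$ is a $K(G,2)$ with $G=\pi_2(W)$. By Step 2, the inclusion $W\to E$ extends over $R$ up to homotopy. Since $L$ lies in the cone $C\subseteq R$, the inclusion $L\to E$ is null-homotopic. As $\dim L\le2$, cellular approximation moves the null-homotopy into the 3-skeleton of $E$, which lies in $W$. ∎

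### Proof of (3)⇒(2)

If $\varphi_K$ is null-homotopic, then $R\simeq W\vee\Sigma|K|$. By (S), the resulting map $\Sigma|K|\to R$ is nonzero on $H_3(-;\mathbb F_2)$. Its source is simply connected, so it lifts to the universal cover $\widetilde R$. Hence $\widetilde R$ carries a nonzero cellular 3-cycle $z$ mod 2, which we regard as a finite set of cubes.

At any vertex of $\widetilde R$, the cubes of $z$ form a 2-cycle in the link $K$. By (S), $z$ contains either none or all of the cubes at that vertex. If it contains all of them, then it contains a cube at each adjacent vertex, because every edge lies in a cube. Since $\widetilde R$ is connected, $z$ contains every cube. So $\widetilde R$ is a finite complex, and $\pi_1(R)$ is finite.

If two vertices $v,w$ of $K$ were not adjacent, setting all other coordinates to $0$ would retract $R$ onto the boundary of the square $[0,1]^{\{v,w\}}$. Then $\pi_1(R)$ would be infinite. ∎

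## 3. The equivalence of (1) and (2)

Let $\Bbbk$ be a commutative ring, and let $\Bbbk[K]=\Bbbk[x_i:i\in V]/(\prod_{i\in\sigma}x_i:\sigma\notin K)$. The Koszul algebra is

$$\Bbbk[K]\otimes\Lambda(u_i:i\in V),\qquad du_i=x_i,\quad dx_i=0.$$

It is multigraded, with $x_i$ and $u_i$ both of multidegree the $i$-th unit vector. Let $A=A(K)$ be the sum of its components of nonzero multidegree, so that $H(A)=\operatorname{Tor}^+_{\Bbbk[x]}(\Bbbk[K],\Bbbk)$.

The *weight* of a monomial is its degree in the $x_i$. Write $A^q$ for the part of weight $q$. The differential preserves multidegree and raises weight by one.

For $n\geq2$, a *defining system* is a family $a_{ij}\in A$, indexed by $1\le i\le j\le n$ with $(i,j)\neq(1,n)$, such that

$$da_{ij}=\sum_{i\le l<j}\pm\, a_{il}\,a_{l+1,j}$$

with the usual signs. Its *Massey cycle* is $\sum_{1\le l<n}\pm\, a_{1l}a_{l+1,n}$. The complex $K$ is *Golod over $\Bbbk$* if all products and higher Massey products in $H(A)$ vanish, that is, if every Massey cycle is a boundary.

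**Lemma 2.**

(a) *$A$ is exact in every multidegree that has an entry at least $2$.*

(b) *Let $q\ge1$. If every set of at most $q$ vertices is a face, then $A$ has a differential graded subalgebra $B\subseteq A^{\ge q}$ whose inclusion is a quasi-isomorphism.*

*Proof.* (a) If the $i$-th entry is at least 2, every monomial of that multidegree contains $x_i$. So inverting $x_i$ does not change this component of $A$. After inverting $x_i$, every cycle $z$ equals $d(u_iz/x_i)$.

(b) In weights at most $q$, $A$ agrees with the Koszul complex of the polynomial ring. In each nonzero multidegree the latter is a finite exact complex of free modules, so it splits. Hence $A^q=dA^{q-1}\oplus N$ for some multigraded submodule $N$. Put $B=N\oplus A^{>q}$. This is closed under $d$ and under products, and $A/B$ is the exact complex $0\to A^0\to\dots\to A^{q-1}\to dA^{q-1}\to0$. ∎

### Proof of (2)⇒(1)

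By Lemma 2(b), we may compute Massey products in a subalgebra $B\subseteq A^{\ge2}$. Every Massey cycle of $B$ is a sum of products, so it lies in $A^{\ge4}$. A face has at most three vertices, so every nonzero monomial of weight at least 4 contains some $x_i^2$. By Lemma 2(a), the cycle is a boundary. ∎

### Proof of (1)⇒(2)

Take $\Bbbk=\mathbb F_2$. For a face $\sigma\subseteq I\subseteq V$, write

$$[\sigma]_I=\prod_{i\in\sigma}x_i\prod_{i\in I\setminus\sigma}u_i .$$

These monomials form a basis of the component whose multidegree is the indicator vector of $I$. For an edge $e$, the element $d[e]_I$ is the sum of $[t]_I$ over the triangles $t$ with $e\subset t\subseteq I$.

Suppose that $v,w$ are not adjacent, and put $J=V\setminus\{v,w\}$. Choose a shortest strip $t_0,\dots,t_n$ with $v\in t_0$ and $w\in t_n$. Then $n\ge1$, only $t_0$ contains $v$, and only $t_n$ contains $w$. In particular, the edges $e_j=t_{j-1}\cap t_j$ lie in $J$. Put

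$$\alpha=x_vu_w,\qquad \beta=[e_1]_J+\dots+[e_n]_J .$$

We have $d\alpha=x_vx_w=0$. The only triangles containing $e_j$ are $t_{j-1}$ and $t_j$, so

$$d\beta=2\sum_{0<j<n}[t_j]_J=0,\qquad \alpha\beta=[t_0]_V .$$

Each $d[e]_V$ has exactly two terms, so every boundary of this weight and multidegree has an even number of terms. Hence $\alpha\beta$ is not a boundary, and $K$ is not Golod over $\mathbb F_2$. ∎

This completes the proof of Theorem 1.

## 4. Supplement: the Moore space example

The algebra of §3 also proves the other theorem of [IK1], without the fat wedge filtration or localization of spaces. Katthän [K2] gave other examples of dependence on the characteristic.

**Theorem 3** ([IK1, Theorem 1.6]). *For every $p\ge2$, some triangulation $M$ of the Moore space $S^1\cup_pe^2$ is Golod over $\mathbb Q$ but not over $\mathbb Z/p$.*

*Proof.* We use the triangulation given in [IK1] for $p>2$, which also makes sense for $p=2$. Its vertices are $a,b,c$ and $r_i,s_i$ for $i\in\mathbb Z/p$. Its triangles are

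$$abr_i,\quad bcr_i,\quad cr_is_i,\quad cas_i,\quad as_ir_{i+1},\quad r_is_ir_{i+1}\qquad(i\in\mathbb Z/p),$$

together with $r_jr_{j+1}r_p$ for $1\le j\le p-2$. This is a triangulated $3p$-gon whose boundary is wrapped $p$ times around the circle $abc$.

Over any ring, the basis $[\sigma]_I$ identifies the multidegree-$I$ part of $A(K)$, up to signs, with the augmented cochain complex of $K_I$. Weight $q$ corresponds to dimension $q-1$. This is Hochster's description; see [BP, §3.2].

*Over $\mathbb Z/p$.* The vertices $b,s_1$ are not adjacent, and the edge $cr_1$ lies only in $bcr_1$ and $cr_1s_1$. So $x_bu_{s_1}$ and $[cr_1]_{V\setminus\{b,s_1\}}$ are cycles, with product $\pm[bcr_1]_V$. The coherently oriented triangles of the polygon form a 2-cycle mod $p$, on which this cochain takes the value $\pm1$. Hence the product is not a boundary.

*Over $\mathbb Q$.* We have $H_2(M_I;\mathbb Q)\subseteq H_2(M;\mathbb Q)=0$ for all $I$. With Lemma 2(a), this shows that $A(M)$ is exact in weights at least 3.

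Let $F$ be the clique complex of the graph of $M$. In the order $s_1,\dots,s_p,r_1,\dots,r_p,a,b,c$, the later neighbors of each vertex form a clique. So in any $F_I$, the link of the first vertex is a simplex or is empty. Deleting vertices in order gives $H^1(F_I;\mathbb Q)=0$, and hence $A(F)$ is exact in weight 2. The quotient map $A(F)\to A(M)$ is bijective in weights at most 2, since $F$ and $M$ have the same graph.

By Lemma 2(b), it suffices to consider defining systems in $A(M)^{\ge1}$. The weight-1 components of such a system form a defining system in $A(F)$, because the equations they must satisfy have weight 2. So the weight-2 component of the original Massey cycle is a cycle of $A(F)$. It is therefore a boundary in $A(F)$, and also in $A(M)$. The remaining components are cycles of weight at least 3, so they are boundaries too. ∎

## References

[BBCG] A. Bahri, M. Bendersky, F. R. Cohen, S. Gitler, *The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces*, Adv. Math. 225 (2010).

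[BP] V. Buchstaber, T. Panov, *Toric Topology*, Amer. Math. Soc., 2015; arXiv:1210.2368.

[H] A. Hatcher, *Algebraic Topology*, Cambridge Univ. Press, 2002.

[IK1] K. Iriye, D. Kishimoto, *Golodness and polyhedral products for two dimensional simplicial complexes*, arXiv:1506.08970.

[IK2] K. Iriye, D. Kishimoto, *Fat wedge filtration and decomposition of polyhedral products*, Kyoto J. Math. 59 (2019); arXiv:1412.4866.

[IK3] K. Iriye, D. Kishimoto, *Two-dimensional Golod complexes*, arXiv:2010.06753.

[IK4] K. Iriye, D. Kishimoto, *Golod and tight 3-manifolds*, arXiv:2102.00190.

[IK5] K. Iriye, D. Kishimoto, *Tight complexes are Golod*, arXiv:2302.02532.

[K1] L. Katthän, *A non-Golod ring with a trivial product on its Koszul homology*, J. Algebra 479 (2017); arXiv:1511.04883.

[K2] L. Katthän, *The Golod property for Stanley–Reisner rings in varying characteristic*, J. Pure Appl. Algebra 220 (2016).

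[M] J. P. May, *Matric Massey products*, J. Algebra 12 (1969), 533–568.
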